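# The derived-group criterion for projective isomonodromy: exact range of validity and a finite trace test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mitschi and Singer proved that an absolutely irreducible parameterized system with regular singularities is projectively isomonodromic if and only if the derived group of its parameterized Galois group is conjugate to a group of constant matrices. We determine exactly the projective Galois groups for which this criterion is valid: they are the groups with finite centre and no nonzero homomorphism to the additive group. We also prove the criterion for every system whose endomorphisms are scalar, and a version with no irreducibility hypothesis for systems with diagonalizable local monodromy. For irreducible systems, we show that the derived group can be replaced by the traces of an explicit finite list of commutators.

## 1. Introduction

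### Setting

Let $k$ be a differentially closed field with commuting derivations $\Pi=\{\partial_1,\dots,\partial_r\}$ and field of constants $\mathbb C$. Let $K$ be a field with commuting derivations $\partial_x,\partial_1,\dots,\partial_r$ whose field of $\partial_x$-constants is $k$. The main case is $K=k(x)$. Consider a system
$$\partial_xY=AY,\qquad A\in\mathfrak{gl}_n(K).\tag{1}$$
Let $G\subset GL_n(k)$ be its parameterized Picard–Vessiot (PPV) group [CS]. The Zariski closure $H$ of $G$ is the classical differential Galois group. We call the image $P$ of $H$ in $PGL_n$ the *projective Galois group*. We write $[a,b]=aba^{-1}b^{-1}$, and $(G,G)$ for the derived group.

A subgroup of $GL_n(k)$ is *constant* if it is conjugate to a subgroup of $GL_n(\mathbb C)$. It is *projectively constant* if it is conjugate to a subgroup of $k^*\cdot GL_n(\mathbb C)$.

The system (1) is *projectively integrable* if the trace-free system with matrix $A-\frac1n(\operatorname{tr}A)I$ is completely integrable. This means that it extends, by equations $\partial_iY=B_iY$ over $K$, to a compatible system.

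By a *regular singular system* we mean the analytic situation of [MS1, MS2]:

- $A(x,t)$ is rational in $x$, with coefficients analytic on a simply connected domain $\Omega\subset\mathbb C^r$.
- Its singularities are parameterized regular singular points lying in fixed disjoint discs.
- $k$ contains the meromorphic functions on $\Omega$, and $K=k(x)$.

Let $M_1(t),\dots,M_m(t)$ be the monodromy matrices of a fundamental solution analytic in $t$. The system is *projectively isomonodromic* on an open set $\Omega'\subset\Omega$ if there are fixed matrices $T_i$ and analytic functions $c_i:\Omega'\to\mathbb C^*$ such that $(M_i(t))_i$ is simultaneously conjugate to $(c_i(t)T_i)_i$ for every $t\in\Omega'$. For these systems, projective integrability is the same as projective isomonodromy outside a proper analytic subset of $\Omega$ (Proposition 3).

### Previous results

If $G$ is projectively constant, then $(G,G)$ is clearly constant. The main theorem of Mitschi and Singer is a converse.

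**Theorem** ([MS1, §7]). *An absolutely irreducible regular singular system is projectively isomonodromic if and only if $(G,G)$ is constant.*

Absolute irreducibility means that the identity component $H^0$ acts irreducibly. It forces $P^0$ to be semisimple, and the proof uses Cassidy's theory of semisimple differential algebraic groups [Ca]. Mitschi and Singer note that the converse fails for diagonal groups. They also note that constancy of the traces of commutators of monodromy matrices is a *necessary* condition for projective isomonodromy.

The theorem appears with the same hypothesis in the later survey [Mi, §5], and I know of no version with a weaker one. Related later work concerns complete integrability with several parameters [GO], irregular singularities [D], and projective integrability of difference equations [AS].

### New results

An *additive character* is a homomorphism of algebraic groups to $\mathbb G_a$. Algebraic groups, including reductive ones, need not be connected.

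**Theorem A.** *For a linear algebraic group $P_0$ over $\mathbb C$, the following are equivalent.*

1. *Every system (1) with projective Galois group isomorphic over $k$ to $P_0$, and with $(G,G)$ constant, is projectively integrable.*
2. *The same holds for regular singular systems with one parameter.*
3. *$P_0$ has finite centre and no nonzero additive character.*

The implication (3)⇒(1) is case (b) of the next theorem.

**Theorem B.** *Suppose that $(G,G)$ is constant. Then (1) is projectively integrable in each of the following cases.*

- (a) *Every matrix commuting with $G$ is scalar.*
- (b) *$P$ has finite centre and no nonzero additive character.*
- (c) *A Kolchin-dense subgroup of $G$ is generated by diagonalizable matrices, each having all ratios of its eigenvalues in $\mathbb C$.*

Each of (a) and (b) strictly contains the Mitschi–Singer theorem. Case (a) covers all irreducible systems, and many reducible ones, such as every non-split extension of two non-isomorphic irreducible systems. Case (b) allows non-reductive groups and decomposable systems.

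The condition on ratios in (c) is necessary for projective integrability. So (c) gives a criterion with no hypothesis on the Galois group: *a regular singular system whose $M_i$ are diagonalizable over $k$ is projectively integrable if and only if $(G,G)$ is constant and the eigenvalue ratios of each $M_i$ are independent of $t$.*

The third theorem weakens the hypothesis on $(G,G)$ itself.

**Theorem C.** *Let (1) be arbitrary, and let $\Sigma$ generate a Kolchin-dense subgroup of $G$. The following are equivalent.*

- (i) *$\operatorname{tr}[a,b]\in\mathbb C$ whenever $a$ and $b$ are products of fewer than $2n^2$ elements of $\Sigma$.*
- (ii) *$\operatorname{tr}[a,b]\in\mathbb C$ for all $a,b\in G$.*
- (iii) *Every irreducible composition factor of (1) is projectively integrable.*

*If (1) is completely reducible, these are also equivalent to:*

- (iv) *$(G,G)$ is constant.*

Together with Proposition 3, this turns the necessary test of [MS1] into a finite necessary and sufficient one.

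**Corollary D.** *An irreducible regular singular system of rank $n$ is projectively isomonodromic on all of $\Omega$ if and only if $\operatorname{tr}(aba^{-1}b^{-1})$ is independent of $t$ for all words $a,b$ of length less than $2n^2$ in $M_1(t),\dots,M_m(t)$.*

We also determine the groups $P$ for which the trace test is valid (Corollary 10). Under the original hypothesis of [MS1], we show that the commutator can be replaced by any nontrivial word in the derived group of a free group (Theorem 7).

The proofs use the logarithmic derivative cocycle and the first prolongation, standard tools since the work of Kolchin, Cassidy and Buium. They do not use the classification of semisimple differential algebraic groups.

## 2. Preliminaries

We use three results of PPV theory.

**(F1)** [CS, Proposition 3.9] A system is completely integrable if and only if its PPV group is constant.

**(F2)** [MS2, §4] The monodromy matrices of a regular singular system generate a Kolchin-dense subgroup of $G$.

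**(F3)** [MS2, §5] Invertible analytic matrices $M_1(t),\dots,M_m(t)$ on a disc, with product $I$, are on some smaller disc the monodromy matrices of a regular singular system.

For matrices, write $g\cdot X=gXg^{-1}$. For $\partial\in\Pi$ put
$$c_\partial(g)=(\partial g)g^{-1},\qquad \delta X(g)=X-g\cdot X .$$
Both satisfy the cocycle identity $c(gh)=c(g)+g\cdot c(h)$. The maps $\delta X$ are the *coboundaries*, and their values have trace zero. On $SL_n(k)$ the values of $c_\partial$ also have trace zero.

A cocycle of an algebraic group is *regular* if it is a morphism of varieties. In characteristic zero, every regular cocycle of a reductive group with values in a finite-dimensional rational module is a coboundary, by complete reducibility.

The next lemma is known. The passage from one derivation to several is due to Gorchinskiy and Ovchinnikov [GO]. We include a short proof.

**Lemma 1.** *A subgroup $G\subset GL_n(k)$ is constant if and only if $c_\partial|_G$ is a coboundary for every $\partial\in\Pi$.*

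*Proof.* For $v\in GL_n(k)$ and $X=(\partial v)v^{-1}$, one computes
$$c_\partial(v^{-1}gv)=v^{-1}\bigl(c_\partial(g)-\delta X(g)\bigr)v.\tag{2}$$
So the condition is invariant under conjugation, and it is necessary.

Conversely, let $k_i$ be the common kernel of $\partial_1,\dots,\partial_i$, with $k_0=k$. Suppose inductively that $G\subset GL_n(k_i)$. The equations $\partial_{i+1}g=Xg-gX$, for $g\in G$, are linear in $X$ with coefficients in $k_i$. They have a solution over $k$, hence one with $X\in\mathfrak{gl}_n(k_i)$. The system
$$\partial_1v=\dots=\partial_iv=0,\qquad \partial_{i+1}v=Xv$$
is then compatible. It has a solution $v\in GL_n(k)$ because $k$ is differentially closed. By (2), $v^{-1}Gv\subset GL_n(k_{i+1})$. ∎

Put $G^\flat=k^*G\cap SL_n(k)$. This group has the same commutators, the same centralizer and the same image in $PGL_n(k)$ as $G$. Its Zariski closure is the preimage of $P$ in $SL_n$.

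**Lemma 2.** *For a subgroup $G\subset GL_n(k)$, the following are equivalent.*

1. *$G$ is projectively constant.*
2. *For each $\partial\in\Pi$ there is $X$ such that $c_\partial-\delta X$ takes scalar values on $G$.*
3. *$G^\flat$ is constant.*

*Proof.* For $\mu\in k^*$ we have $c_\partial(\mu g)=c_\partial(g)+(\partial\mu/\mu)I$. With formula (2), this shows that the first condition implies the second. If the second holds, then $c_\partial-\delta X$ is scalar and traceless on $G^\flat$, hence zero there. Lemma 1 then gives the third. The third implies the first because $G\subset k^*G^\flat$. ∎

The groups $GL_n(\mathbb C)$ and $k^*GL_n(\mathbb C)$ are Kolchin closed. The latter is defined by the condition that every $c_\partial(g)$ be scalar. So let $\Gamma$ be a Kolchin-dense subgroup of $G$. Then $G$ is projectively constant if and only if $\Gamma$ is. Applying density to each argument of the commutator, $(G,G)$ is constant if and only if $(\Gamma,\Gamma)$ is.

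The following dictionary is essentially that of [MS1], with the parameter domain made explicit.

**Proposition 3.** *The system (1) is projectively integrable if and only if $G$ is projectively constant. For a regular singular system, this is equivalent to each of the following:*

- *projective isomonodromy on some nonempty open subset of $\Omega$;*
- *projective isomonodromy outside a proper analytic subset of $\Omega$.*

*If the system is also completely reducible, it is equivalent to projective isomonodromy on all of $\Omega$.*

*Proof.* Take a PPV extension for the direct sum of (1) and $\partial_xy=\frac1n(\operatorname{tr}A)y$. In it, $Y/y$ is a fundamental matrix of the trace-free system. The PPV group $G'$ of that system lies in $SL_n(k)$. Both $G$ and $G'$ are images of the group of the direct sum, and they have the same image in $PGL_n(k)$. By Lemma 2, $G$ is projectively constant if and only if $G'$ is constant. Now apply (F1).

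In the regular singular case put $\widehat M_i=M_i/(\det M_i)^{1/n}$, using an analytic branch of the root on $\Omega$. By (F2) and Lemma 2, $G$ is projectively constant if and only if the tuple $\widehat M$ is conjugate over $k$ to a tuple $T$ of complex matrices.

The simultaneous conjugacy class $O$ of such a $T$ is a locally closed variety over $\mathbb C$, and $O(k)$ is its class over $k$. A complex polynomial vanishes at the $k$-point $\widehat M$ exactly when it vanishes at $\widehat M(t)$ for every $t$. Thus $\widehat M\in O(k)$ exactly when $\widehat M(\Omega)$ lies in $\overline O$ but not in $\overline O\setminus O$. In that case $\widehat M(t)\in O$ outside a proper analytic subset, which gives projective isomonodromy there.

Conversely, assume projective isomonodromy on a ball, and normalize $\det T_i=1$. Then $c_i/(\det M_i)^{1/n}$ is an analytic $n$-th root of unity, hence constant. So $\widehat M$ maps the ball into a single class $O$, and the identity theorem gives $\widehat M\in O(k)$.

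If the system is completely reducible, so is the tuple $T$. The class of a completely reducible tuple is closed [Ar], so there is no exceptional set. ∎

The exceptional set can be nonempty. An example is $t=0$ for $A=(t/x)E_{12}$ in rank two.

In Sections 3–5, $G$ may be any subgroup of $GL_n(k)$. We write $H$ for its Zariski closure, $\mathfrak h=\operatorname{Lie}H$, and $\mathfrak h^H$ for the fixed space of the adjoint action. In characteristic zero, $\mathfrak h^H$ is the Lie algebra of the centre of $H$.

## 3. The first prolongation

Fix $\partial\in\Pi$ and write $c=c_\partial$. Let $k[\varepsilon]$ be the ring of dual numbers, $\varepsilon^2=0$. Regard
$$GL_n(k[\varepsilon])=\{(1+\varepsilon Y)h: Y\in\mathfrak{gl}_n(k),\ h\in GL_n(k)\}$$
as the algebraic $k$-group $\mathfrak{gl}_n\rtimes GL_n$. The map
$$j(g)=g+\varepsilon\,\partial g=(1+\varepsilon c(g))g$$
is a group homomorphism. Let $L$ be the Zariski closure of $j(G)$, and set
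$$U=\{u\in\mathfrak{gl}_n(k):1+\varepsilon u\in L\}.$$

**Lemma 4.** *The projection $L\to H$ is surjective, and $U$ is an $H$-stable linear subspace of $\mathfrak h$. The map $c\bmod U$ extends from $G$ to a regular cocycle $\bar c:H\to\mathfrak{gl}_n/U$.*

*Proof.* The image of $L$ is a closed subgroup of $H$ containing $G$, so it is $H$. The kernel $U$ is a closed subgroup of a vector group in characteristic zero, so it is a subspace. It is $H$-stable because it is normal in $L$.

The bijective homomorphism $L/U\to H$ is an isomorphism of algebraic groups, again because the characteristic is zero. Composing its inverse with $(1+\varepsilon Y)h\mapsto Y\bmod U$ gives $\bar c$.

It remains to show $U\subset\mathfrak h$. Let $f$ lie in the ideal of $H$, and let $f^\partial$ be obtained by differentiating its coefficients. Differentiating $f(g)=0$ gives $f^\partial(g)+df_g(\partial g)=0$ for $g\in G$. Hence
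$$f^\partial(h)+df_h(Yh)=0\qquad\text{for all }(1+\varepsilon Y)h\in L.$$
Taking $h=1$ and $Y=0$ gives $f^\partial(1)=0$. Taking $h=1$ and $Y=u\in U$ then gives $df_1(u)=0$. So $u\in\mathfrak h$. ∎

## 4. Proof of Theorem B

**Proposition 5.** *Suppose that $G\subset SL_n(k)$ and that $(G,G)$ is constant. Fix $\partial\in\Pi$.*

1. *If only scalar matrices commute with $G$, then $c|_G$ is a coboundary.*
2. *If $H$ has no nonzero additive character, there is $X$ such that $c-\delta X$ maps $G$ into $\mathfrak h^H$.*

*Proof.* By formula (2), both assertions are invariant under conjugation. So assume $N=(G,G)\subset GL_n(\mathbb C)$. Then $c$ vanishes on $N$.

For $g\in G$ and $\nu\in N$ we have $c(g\nu)=c(g)$ and $c(\nu g)=\nu\cdot c(g)$. Since $N$ is normal, it follows that $c$ is a cocycle of the abelian group $G/N$ with values in the $H$-module
$$\mathfrak m=\{X\in\mathfrak{sl}_n(k):\nu\cdot X=X\text{ for all }\nu\in N\}.$$

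(1) Decompose $\mathfrak m=\bigoplus_\chi\mathfrak m_\chi$ into simultaneous generalized eigenspaces of $G/N$. Each nonzero $\mathfrak m_\chi$ contains a common eigenvector. By hypothesis $\mathfrak m^G=0$, so $\chi\neq1$.

Choose $q$ with $\chi(q)\ne1$. Then $1-q$ is invertible on $\mathfrak m_\chi$. For the $\chi$-component of $c$, the identity $c(gq)=c(qg)$ reads
$$(1-q)c_\chi(g)=(1-g)c_\chi(q).$$
Thus $c_\chi=\delta X_\chi$ with $X_\chi=(1-q)^{-1}c_\chi(q)$. Summing over $\chi$ proves (1).

(2) Commutators of elements of $j(G)$ have zero $\varepsilon$-part. By Zariski density, the same holds for commutators of elements of $L$. If $u\in U$ and $\tilde b\in L$ lies over $b\in H$, then
$$[1+\varepsilon u,\tilde b]=1+\varepsilon(u-b\cdot u).$$
Hence $b\cdot u=u$. With Lemma 4 this gives $U\subset\mathfrak h^H$.

Since $j(G)\subset\mathfrak m\rtimes H$, we have $U\subset\mathfrak m$, and $\bar c$ takes values in $\mathfrak m/U$. The Zariski closure $\overline N$ acts trivially on $\mathfrak m$, and $\bar c$ vanishes on it. So $\bar c$ descends to a regular cocycle of $H/\overline N$.

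This group is commutative and has no nonzero additive character, so it is diagonalizable. Therefore $\bar c=\delta X\bmod U$ for some $X\in\mathfrak m$. Thus $c-\delta X$ maps $G$ into $U\subset\mathfrak h^H$. ∎

*Proof of Theorem B.* By Proposition 3, it suffices to show that $G$ is projectively constant.

(a) Apply Proposition 5(1) to $G^\flat$, for each $\partial$. Then use Lemmas 1 and 2.

(b) The Zariski closure of $G^\flat$ is a finite central extension of $P$. So it has finite centre and no nonzero additive character. By Proposition 5(2), each $c_\partial$ is a coboundary on $G^\flat$. Conclude as in (a).

(c) Let $\Sigma$ be the given set of matrices and $\Gamma=\langle\Sigma\rangle$. It suffices to show that $\Gamma^\flat$ is constant. This group is generated by the scalar $n$-th roots of unity and the determinant-one multiples of elements of $\Sigma$.

Each such generator $s$ is diagonalizable. If $\mu_1,\dots,\mu_n$ are its eigenvalues, then $\mu_i^n=\prod_l(\mu_i/\mu_l)\in\mathbb C$, so $\mu_i\in\mathbb C$. Hence $\langle s\rangle$ is constant, and by Lemma 1, $c(s)$ lies in the image of $1-\operatorname{Ad}s$.

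Additive characters vanish on semisimple elements. So Proposition 5(2) applies to $\Gamma^\flat$. For the resulting $X$, the matrix $(c-\delta X)(s)$ lies in both the kernel and the image of the semisimple operator $1-\operatorname{Ad}s$. It is therefore zero. The cocycle $c-\delta X$ vanishes on generators, hence on $\Gamma^\flat$. This holds for every $\partial$, and Lemma 1 finishes the proof. ∎

## 5. Traces

**Proposition 6.** *Suppose that $G$ is completely reducible and that $\operatorname{tr}[a,b]\in\mathbb C$ for all $a,b\in G$. Then for each $\partial$ there is $X$ such that $c_\partial-\delta X$ maps $G$ into $\mathfrak h^H$.*

*Proof.* The group $H$ is reductive, so $\bar c$ is a coboundary. It therefore suffices to prove $U\subset\mathfrak h^H$.

The $\varepsilon$-part of $\operatorname{tr}[\tilde a,\tilde b]$ vanishes on $j(G)\times j(G)$, hence on $L\times L$. Let $\tilde a,\tilde b\in L$ lie over $a,b\in H$, and let $u\in U$. Then
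$$[(1+\varepsilon u)\tilde a,\tilde b]=(1+\varepsilon u)\,[\tilde a,\tilde b]\,(1-\varepsilon\, b\cdot u).$$
Taking $\varepsilon$-parts of traces gives
$$\operatorname{tr}\bigl((u-b\cdot u)[a,b]\bigr)=0\qquad(a,b\in H).$$
This is an identity between regular functions of $a\in H$. Its differential at $a=1$, in the direction $v\in\mathfrak h$, is
$$\operatorname{tr}\bigl((u-b\cdot u)(v-b\cdot v)\bigr)=0.\tag{3}$$

The $H$-invariant form $(v,v')\mapsto\operatorname{tr}(vv')$ is nondegenerate on $\mathfrak h$. Indeed, $\mathfrak h$ is the orthogonal sum of its derived algebra and the Lie algebra of a torus. On the first summand, nondegeneracy follows from Cartan's criterion. On the second, the form is positive definite on the cocharacter lattice.

Let $b\in H$ be semisimple. Then $\mathfrak h$ is the orthogonal direct sum of the kernel and the image of $1-\operatorname{Ad}b$. Since $u\in\mathfrak h$, the vector $u-b\cdot u$ lies in the image, so it is orthogonal to the kernel. By (3) it is also orthogonal to the image. Hence $b\cdot u=u$.

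Finally, semisimple elements generate $H$. The reductive group $H^0$ is generated by its tori. Unipotent elements lie in $H^0$ in characteristic zero, so by Jordan decomposition every component contains a semisimple element. Thus $U\subset\mathfrak h^H$. ∎

*Proof of Theorem C.* The PPV groups of the composition factors of (1) are the images of $G$ on the composition factors of $k^n$. So (iii) says that these images are projectively constant.

The implications (iii)⇒(ii)⇒(i) and (iv)⇒(ii) are immediate. In the completely reducible case, (iii)⇒(iv) follows by choosing a suitable basis in each irreducible summand.

(ii)⇒(iii). Replace $k^n$ by the direct sum of its composition factors. This does not change traces. Now $G$ is block diagonal with irreducible blocks. Take $X$ as in Proposition 6. By Schur's lemma, the diagonal blocks of the values of $c_\partial-\delta X$ are scalar. The $i$-th diagonal block of $\delta X(g)$ is $X_{ii}-g_i\cdot X_{ii}$, where $g_i$ is the $i$-th block of $g$. So Lemma 2 shows that $G$ acts on each block by a projectively constant group.

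(i)⇒(ii). Fix $\partial$ and put $\Gamma=\langle\Sigma\rangle$. Let $\Gamma$ act on $\mathfrak{gl}_n(k[\varepsilon])$ by $a*v=j(a)vj(a)^{-1}$. This is a $k$-linear action on a space of dimension $2n^2$.

For $v\neq0$, let $E_l$ be the span of the vectors $a*v$, where $a$ is a product of at most $l$ elements of $\Sigma$. If $E_l=E_{l+1}$, then $E_l$ is stable under $\Sigma$, hence under $\Gamma$. Since $\dim E_0=1$, this happens for some $l<2n^2$. Consequently, a linear form that vanishes on $a*v$ for all products $a$ of length less than $2n^2$ vanishes on all of $\Gamma*v$.

Now $\partial\operatorname{tr}[a,b]$ is the $\varepsilon$-part of
$$\operatorname{tr}\bigl((a*j(b))\,j(b)^{-1}\bigr)=\operatorname{tr}\bigl(j(a)\,(b*j(a)^{-1})\bigr).$$
For each short product $b$, the first expression extends the vanishing in (i) to all $a\in\Gamma$. For each $a\in\Gamma$, the second expression then extends it to all $b\in\Gamma$. Kolchin density gives (ii). ∎

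Corollary D follows from Theorem C, (F2) and Proposition 3.

**Theorem 7.** *Suppose that $P^0$ is semisimple, as it is when (1) is absolutely irreducible. Let $w\ne1$ be an element of the derived group of the free group on $d$ letters. Then (1) is projectively integrable if and only if $\operatorname{tr}w(g_1,\dots,g_d)\in\mathbb C$ for all $g_i\in G$.*

*Proof.* Multiplying the $g_i$ by scalars does not change the value of $w$. This proves necessity. It also lets us replace $G$ by $G^\flat$, so that $H^0$ is semisimple.

Fix $\partial$. The subspace $U$ is an ideal of $\mathfrak h$, so $U=\operatorname{Lie}S$ for a connected semisimple subgroup $S\subset H^0$, possibly trivial. The $\varepsilon$-part of $\operatorname{tr}w$ vanishes on $L^d$.

Lift $s_1,\dots,s_d\in S$ to $\tilde s_i\in L$, and let $u_i\in U$. Comparing $\operatorname{tr}w$ at $(\tilde s_i)_i$ and at $((1+\varepsilon u_i)\tilde s_i)_i$ shows that its differential at $(s_i)_i$ vanishes on $(u_is_i)_i$. So $\operatorname{tr}w$ has zero differential on $S^d$, and is identically $n$ there.

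By Borel's theorem [Bo], the word map $S^d\to S$ of a nontrivial word is dominant on a connected semisimple group. Hence every element of $S$, with all its powers, has trace $n$. So $S$ is unipotent, and therefore trivial.

Thus $U=0$, and $c$ extends to a regular cocycle of the reductive group $H$. It is a coboundary, and Lemma 1 applies. ∎

## 6. Sharpness

Let $\Gamma$ be a finitely generated group of invertible matrices whose entries are entire functions of one variable $t$. Append to a list of generators the inverse of their product. By (F3) and (F2), there is a regular singular system whose PPV group is the Kolchin closure of $\Gamma$. By the remarks after Lemma 2, it therefore suffices to construct suitable groups $\Gamma$. In this section $\partial=d/dt$.

Fix a linear algebraic group $P_0$ over $\mathbb C$. Choose a faithful complex representation $\rho_1$ and a finitely generated Zariski-dense subgroup $\Gamma_0\subset P_0(\mathbb C)$. Such a subgroup exists by [TT].

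### 6.1. Infinite centre

**Proposition 8.** *Suppose that $P_0$ has infinite centre or is not reductive. Then there is a one-parameter regular singular system with projective Galois group $P_0$ which is not projectively integrable, but whose commutator traces all lie in $\mathbb C$. If the centre is infinite, one can also arrange that $(G,G)$ is constant.*

*Proof.* Embed $P_0$ in $GL_n$ by $\rho_1\oplus1$. It then maps isomorphically onto its image in $PGL_n$, and its Lie algebra contains no nonzero scalar. For $0\ne z\in\operatorname{Lie}P_0$ put
$$\Gamma=\langle\Gamma_0,e^{tz}\rangle.$$
Its Zariski closure is $P_0(k)$.

Suppose that $c-\delta X$ is scalar on $\Gamma$. On $\Gamma_0$ we have $c=0$, and $\delta X$ is traceless. So $\delta X$ vanishes on $\Gamma_0$, hence on $P_0(k)$. Then $z=c(e^{tz})$ is scalar, a contradiction. By Lemma 2, $\Gamma$ is not projectively constant.

If the centre is infinite, take $z$ in its Lie algebra. Then $(\Gamma,\Gamma)=(\Gamma_0,\Gamma_0)$ is constant.

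If $P_0$ is not reductive, take $z$ in the Lie algebra of its unipotent radical. Then $e^{tz}$ acts trivially on the composition factors of the representation, so every element of $\Gamma$ has trace in $\mathbb C$. ∎

### 6.2. Additive characters

A group with finite centre can have a nonzero additive character. An example is $\mathbb G_a^2\rtimes(\mathbb G_m\times\mathbb G_a)$, where $(a,b)$ acts by $a\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$. For every such group we construct a nontrivial family of representations that is fixed on the derived group.

**Proposition 9.** *Suppose that $P_0$ has finite centre and a nonzero additive character $\lambda$. Then there is a one-parameter regular singular system with projective Galois group $P_0$ and with $(G,G)$ constant which is not projectively integrable.*

*Proof.* **Step 1: notation.** By Mostow's theorem [Mo], $P_0=R_u\rtimes R$, where $R_u$ is the unipotent radical and $R$ is reductive. The character $\lambda$ vanishes on $R$. So $d\lambda$ is a nonzero $R$-invariant linear form on $\operatorname{Lie}R_u$. By complete reducibility there is an $R$-fixed $y\in\operatorname{Lie}R_u$ with $d\lambda(y)=1$. The unipotent element $q=\exp y$ commutes with $R$. It has infinite order, so it is not central in $P_0$.

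Let $P_0\times P_0$ act on $\mathcal O=\mathbb C[P_0]$ by left and right translation. Below, "module" means rational $P_0\times P_0$-module. The simple modules are precisely the simple $R\times R$-modules, with $R_u\times R_u$ acting trivially. For a simple module $\tau$ and an $R\times R$-module $W$, put
$$W_\tau=\operatorname{Hom}_{R\times R}(\tau,W).$$
This functor is exact.

The function $\lambda$ is $R\times R$-invariant, so $\mathcal O_\tau$ is a $\mathbb C[\lambda]$-module. It is torsion-free, because $\lambda$ is nonconstant on every component of $P_0$.

**Step 2: two independent occurrences of a simple module.** For each $\tau$ with $\mathcal O_\tau\ne0$, choose a finite-dimensional submodule $W\subset\mathcal O$ of least dimension with $W_\tau\ne0$. A maximal proper submodule $W'$ has $W'_\tau=0$, so $W/W'\cong\tau$. We obtain a surjection of modules $\beta:W\to\tau$, and $W_\tau=\mathbb C\psi$ with $\beta\circ\psi=\mathrm{id}$.

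The element $(q,q)$ commutes with $R\times R$ and acts unipotently on $W$, so it fixes $\psi$. It acts on $\mathcal O$ by the algebra automorphism induced by conjugation by $q$, and this automorphism fixes $\lambda$. Hence it fixes $\mathbb C[\lambda]\psi$ pointwise.

If $\mathcal O_\tau=\mathbb C[\lambda]\psi$ held for every such $\tau$, then $(q,q)$ would act trivially on $\mathcal O$, and $q$ would be central. So we can fix $\tau$, with its $W$, $\beta$ and $\psi$, such that
$$\mathcal O_\tau\ne\mathbb C[\lambda]\psi.$$

Choose a finite-dimensional submodule $E\subset\mathcal O$ of least dimension with $E_\tau\not\subset\mathbb C[\lambda]\psi$. A maximal proper submodule $E'$ has $E'_\tau\subset\mathbb C[\lambda]\psi$, so $E/E'\cong\tau$. Let $\alpha:E\to\tau$ be the resulting surjection. Choose $\varphi\in E_\tau$ with $\alpha\circ\varphi=\mathrm{id}$. Then $E_\tau=\mathbb C\varphi\oplus E'_\tau$, and $\varphi\notin\mathbb C[\lambda]\psi$.

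Choose $d\ge1$ so large that
$$E'_\tau\subset F:=\operatorname{span}_{\mathbb C}(\psi,\lambda\psi,\dots,\lambda^{d-1}\psi).$$
The elements $\varphi$ and $\lambda^d\psi$ are linearly independent modulo $F$.

**Step 3: the family.** In $\mathcal O[s]=\mathbb C[P_0\times\mathbb G_a]$, consider
$$V=\Bigl\{f+\sum_{i=0}^dw_is^i\ :\ f\in E,\ w_i\in W,\ \alpha(f)=\beta(w_d)\Bigr\}.$$
This finite-dimensional space is stable under $P_0\times P_0$. It is also stable under translations of $s$, since these leave $f$ and $w_d$ unchanged. By exactness, $V_\tau$ is spanned by
$$\varphi+s^d\psi,\qquad E'_\tau,\qquad s^i\psi\quad(0\le i<d).$$

Let $\pi$ be the representation of $P_0\times\mathbb G_a$ on $V$ by right translation. Evaluations at points span the dual of $V$. So the space of matrix coefficients of $\pi$ is spanned by the left translates of elements of $V$, and therefore equals $V$.

Define a representation of $P_0$ over $\mathbb C[t]\subset k$ by
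$$\rho(g)=\pi\bigl(g,t\lambda(g)\bigr).$$
It is independent of $t$ on $\ker\lambda$, and in particular on $(P_0,P_0)$.

Let $\mathcal C\subset k\otimes\mathcal O$ be the $k$-span of the matrix coefficients of $\rho$. It is the image of $k\otimes V$ under the $R\times R$-equivariant substitution $s\mapsto t\lambda$. Hence, inside $k\otimes\mathcal O_\tau$,
$$\mathcal C_\tau=k\,(\varphi+t^d\lambda^d\psi)\oplus(k\otimes F).\tag{4}$$

**Step 4: $\rho(\Gamma_0)$ is not constant.** Suppose that $v^{-1}\rho(\Gamma_0)v$ consists of complex matrices. The entries of $v^{-1}\rho v$ are elements of $k\otimes\mathcal O$ that span $\mathcal C$. Their images under $\partial\otimes1$ vanish on the Zariski-dense set $\Gamma_0$, so they are zero.

Thus $\mathcal C$ is stable under $\partial\otimes1$. This operator commutes with $R\times R$, so $\mathcal C_\tau$ is stable too. Applying it to $\varphi+t^d\lambda^d\psi$ gives $\lambda^d\psi\in\mathcal C_\tau$. This contradicts (4), because $\varphi$ and $\lambda^d\psi$ are independent modulo $F$.

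**Step 5: conclusion.** Put $\Gamma=(\rho\oplus\rho_1\oplus1)(\Gamma_0)$. This group is finitely generated, with entries polynomial in $t$. Its Zariski closure is isomorphic to $P_0$ over $k$, and maps isomorphically onto its projective image. The entries of $(\Gamma,\Gamma)$ lie in $\mathbb C$.

Suppose that $c-\delta X$ is scalar on $\Gamma$. Its last diagonal entry is zero, so $c=\delta X$ on $\Gamma$. Taking the first diagonal block and applying Lemma 1 shows that $\rho(\Gamma_0)$ is constant, contrary to Step 4. So $\Gamma$ is not projectively constant. ∎

### 6.3. The exact ranges of the two criteria

*Proof of Theorem A.* The conditions in (3) are preserved by extension of scalars from $\mathbb C$ to $k$. So (3)⇒(1) is Theorem B(b). The implication (1)⇒(2) is trivial. Propositions 8 and 9 give (2)⇒(3). ∎

**Corollary 10.** *Constancy of the traces of commutators characterizes projective integrability for all systems with projective Galois group $P_0$ if and only if $P_0$ is reductive with finite centre.*

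*Proof.* Suppose that $P_0$ is reductive with finite centre. Then $H$ is reductive, so the system is completely reducible. If its commutator traces are constant, Theorem C shows that $(G,G)$ is constant. Reductive groups have no nonzero additive characters, so Theorem B(b) applies. For all other $P_0$, Proposition 8 gives a counterexample. ∎
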